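\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true, linkcolor=red, linktoc=page, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Lines and one multiple linear space]
{Postulation of generic lines and one linear space of arbitrary multiplicity in $\PP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

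\begin{abstract}
We determine the Hilbert function of a generic union of $s$ lines and one $m$-multiple linear space of dimension $r$ in $\PP^n$, $n\geq r+2\geq 3$, over an algebraically closed field of characteristic zero. Such a scheme has good postulation in degree $d$ unless $n=r+3$, $d=m$ and $2\leq s\leq m$. This proves in full a conjecture of Aladpoosh, who settled the case of a double line. For $n=3$ it proves the maximal rank conjecture of Bauer, Di Rocco, Schmitz, Szemberg and Szpond, who obtained the result for $d\geq 3\binom{m+1}{3}$. The proof is a Horace induction in which one line is shared between the residual and the trace. The transversality needed for the sharing comes from a Wronskian, and one family of initial cases is treated on an elliptic scroll.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The postulation problem for a closed subscheme $X\subset\PP^n$ asks how many independent conditions $X$ imposes on forms of degree $d$. This number is the value at $d$ of the Hilbert function of $X$, and it is the rank of
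$$H^0(\PP^n,\OO_{\PP^n}(d))\longrightarrow H^0(X,\OO_X(d)).$$
When this map is injective or surjective, that is, when $h^0(\II_X(d))$ or $h^1(\II_X(d))$ vanishes, $X$ is said to have \emph{good postulation in degree $d$}. We are concerned with schemes supported on generic linear spaces.

In the reduced case the basic result is the theorem of Hartshorne and Hirschowitz \cite{HH}: generic lines in $\PP^n$, $n\geq3$, have good postulation in every degree (see \cite{AC} for another proof in $\PP^3$). Ballico \cite{Balm} showed that one may add a reduced linear space disjoint from the lines.

In the non-reduced case exceptions appear. Generic lines together with one $m$-multiple point were studied by Carlini--Catalisano--Geramita \cite{CCG}, Aladpoosh--Ballico \cite{AB} and Ballico \cite{B1}. The outcome is that good postulation fails only for $n=3$, $d=m$ and $2\leq s\leq m$, where $s$ is the number of lines. Aladpoosh \cite[Theorem 1.1]{Al} then treated generic lines and one double line, where the only exception is $n=4$, $s=d=2$. She proposed a complete list of exceptions for a multiple linear space of any dimension and any multiplicity \cite[Conjecture 1.2]{Al}, and verified it in degree $d=m$.

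To our knowledge, the strongest later result towards this conjecture is due to Bauer, Di Rocco, Schmitz, Szemberg and Szpond \cite{BDSSS}. They proved that generic lines and one $m$-multiple line in $\PP^3$ have good postulation in degrees $d\geq 3\binom{m+1}{3}$, and conjectured that the bound on $d$ is unnecessary \cite[Conjecture 5.1]{BDSSS}. In a different direction, unions of lines and several double lines in $\PP^3$ are studied in \cite{B2}.

Here we prove the whole of Aladpoosh's conjecture.

\begin{thm}\label{th1}
Let $n\geq r+2\geq 3$ and $m,s,d\geq 1$. Let $X\subset\PP^n$ be a generic union of $s$ lines and one $m$-multiple linear space of dimension $r$. Then $X$ has good postulation in degree $d$, except in the cases
$$\{n=r+3,\ d=m,\ 2\leq s\leq m\}.$$
Explicitly, $h^0(\II_X(d))=0$ for $d<m$, and for $d\geq m$, outside the exceptional cases,
$$h^0(\II_X(d))=\max\left\{\sum_{i=m}^{d}\binom{r+d-i}{r}\binom{n-r-1+i}{i}-s(d+1),\ 0\right\}.$$
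In the exceptional cases $h^0(\II_X(d))=\binom{m-s+2}{2}$ and $h^1(\II_X(d))=\binom{s}{2}$.
\end{thm}

The case $r=1$ reads as follows. For $m=2$ it is the main theorem of \cite{Al}, and for $n=3$ it is the conjecture of \cite{BDSSS}.

\begin{cor}
A generic union of $s$ lines and one $m$-multiple line in $\PP^n$, $n\geq3$, has good postulation in degree $d$ unless $n=4$, $d=m$ and $2\leq s\leq m$.
\end{cor}

Our framework is the Horace method of \cite{HH,Hir}. The use of a smooth quadric in $\PP^3$ goes back to \cite{HH}, and a quadric through the support of the multiple line is used in \cite{Al} and \cite{BDSSS}. The usual obstacle is that the dimensions of the residual and of the trace are not multiples of the number of conditions imposed by a line. In the papers just cited the remainders are absorbed by making lines meet, which produces sundials or zig-zags. This needs many lines, whereas for a multiple line in $\PP^3$ with $d-m$ fixed the relevant number of lines stays bounded as $d$ grows.

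We instead divide the $d+1$ conditions of a single line between the residual and the trace, in the spirit of the differential Horace method of Alexander and Hirschowitz \cite{AH}. For this, two spaces of binary forms have to be transversal. Both depend on the same lines, so their transversality is not a formal consequence of genericity (see \S\ref{final}). Proving it is the main new step.

\subsubsection*{The structure of the paper}
Section \ref{bb} fixes notation, proves some elementary lemmas and states the results we quote. In Section \ref{out} we treat the degree $d=m$, reduce Theorem \ref{th1} to Theorem \ref{th2}, and describe the strategy. Section \ref{step} contains the inductive step, which is applied in $\PP^3$ in Section \ref{s3}. Section \ref{sell} settles the initial cases $n=r+3$, $d=m+1$, and Section \ref{sn} completes the induction. The one numerical inequality we need is checked in the Appendix, \S\ref{app}.

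\section{Background}\label{bb}

The ground field $\Bbbk$ is algebraically closed of characteristic zero.

\subsection{Notations}\label{not}
Let $n\geq3$ and $0\leq r\leq n-2$. We write
$$R=\Bbbk[x_0,x_1,z_1,\ldots,z_{n-1}],\qquad S=\Bbbk[x_0,x_1],$$
and regard $R$ as the coordinate ring of $\PP^n$. For $0\neq g\in S_j$ with $j\leq d+1$, we denote by $S_d/(g)$ the $j$-dimensional space $S_d/gS_{d-j}$, where $S_{-1}=0$.

All linear spaces of dimension $r$ are projectively equivalent, so we fix the space $\Pi$ with ideal
$$I=(x_0,x_1,z_1,\ldots,z_{n-r-2}).$$
The \emph{$m$-multiple linear space} $m\Pi$ is defined by the saturated ideal $I^m$. For $d\geq m\geq0$ we put $W(n,r,m,d)=(I^m)_d$. This space is spanned by the monomials of degree $d$ which have degree at least $m$ in the generators of $I$. Hence
\begin{equation}\label{dim}
\dim W(n,r,m,d)=\sum_{i=m}^{d}\binom{r+d-i}{r}\binom{n-r-1+i}{i}.
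\end{equation}

Let $\LL$ be the vector space $(S_1)^{n-1}$. We identify $L=(l_1,\ldots,l_{n-1})\in\LL$ with the line given by the equations $z_i=l_i(x_0,x_1)$. In this way $\LL$ is a dense open subset of the Grassmannian, consisting of lines disjoint from $\Pi$. The restriction of $F\in R_d$ to $L$ is the binary form
$$F|_L=F(x_0,x_1,l_1,\ldots,l_{n-1})\in S_d.$$
Throughout, $M$ is the origin of $\LL$, that is, the line $z_1=\cdots=z_{n-1}=0$. Translation by $L$ on $\LL$ is induced by the projectivity $z_i\mapsto z_i+l_i(x_0,x_1)$, which preserves $I$.

For a subspace $V\subset R_d$ and $Y=(L_1,\ldots,L_s)\in\LL^s$, consider the map
\begin{equation}\label{rest}
V\longrightarrow (S_d)^s,\qquad F\mapsto (F|_{L_1},\ldots,F|_{L_s}).
\end{equation}
Its kernel is denoted by $V(-Y)$, and we use the same notation for vanishing at points. We say that $Y$ \emph{has maximal rank on $V$} if \eqref{rest} is injective or surjective.

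\begin{defn}
The space $V$ is \textbf{good} if, for every $s\geq1$, a generic element of $\LL^s$ has maximal rank on $V$.
\end{defn}

Let $d\geq m\geq1$. The sheaf $\OO_{m\Pi}$ has a filtration whose $i$-th quotient is a sum of $\binom{n-r-1+i}{i}$ copies of $\OO_\Pi(-i)$, for $0\leq i<m$. Comparing dimensions, we see that the injection $(R/I^m)_d\to H^0(\OO_{m\Pi}(d))$ is an isomorphism. Therefore, if $X$ is the union of $m\Pi$ and the disjoint lines $L_1,\ldots,L_s\in\LL$, there is an exact sequence
\begin{equation}\label{seq}
0\to H^0(\II_X(d))\to W(n,r,m,d)\to (S_d)^s\to H^1(\II_X(d))\to0.
\end{equation}

We shall use a hypersurface $D=\{f=0\}$ of degree $e$ in two situations:
\begin{itemize}
\item[(H)] $n\geq4$, $r\geq1$, $e=1$ and $f=z_{n-1}$;
\item[(Q)] $n=3$, $r=1$, $e=2$ and $f=x_0z_2-x_1z_1$.
\end{itemize}
In both of them the map $\LL\to S_e$, $L\mapsto f|_L$, is \emph{linear and surjective}. Its kernel $\LL_D$ consists of the lines of $\LL$ contained in $D$. It contains $M$, and translations by its elements preserve $f$. In case (Q) we have $\LL_D=\{(ux_0,ux_1): u\in\Bbbk\}$.

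Elements of $(R/(f))_d$ can be restricted to the lines of $\LL_D$. A subspace $V\subset (R/(f))_d$ is called \emph{good on $D$} if, for every $s\geq 1$, a generic element of $(\LL_D)^s$ has maximal rank on $V$.

\subsection{Preliminary lemmas}\label{pre}
We begin with three observations which will be used repeatedly.

\begin{rem}\label{elem}
(i) Maximal rank is an open condition on a map of vector bundles. Over an irreducible base it therefore holds generically as soon as it holds at one point.

(ii) If \eqref{rest} is surjective, it stays so when lines are removed. If it is injective, it stays so when lines are added.

(iii) Let $\varphi,\psi$ be linear maps with the same source. If $\varphi$ and $\psi|_{\ker\varphi}$ have maximal rank, then so does $(\varphi,\psi)$.
\end{rem}

\begin{lem}\label{points}
Let $V\subset R_d$ be good, and let $p,s\geq0$. For a generic pair consisting of a set $T$ of $p$ points of $\PP^n$ and of $Y\in\LL^s$, we have $\dim V(-T)=\max\{\dim V-p,0\}$, and $Y$ has maximal rank on $V(-T)$. The same holds for a space which is good on $D$, with $T\subset D$ and $Y\in(\LL_D)^s$.
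\end{lem}

\begin{proof}
Since $\PP^n$ and $D$ are integral, a nonzero element of $V$ does not vanish at a generic point. This gives the dimension. Now fix $Y$ of maximal rank on $V$. If \eqref{rest} is injective, it is injective on every subspace. Otherwise it is surjective and its kernel contains some $F\neq0$. For a generic point $P$ we have $V=V(-P)\oplus\Bbbk F$, so \eqref{rest} is still surjective on $V(-P)$. Repeat this $p$ times.
\end{proof}

Two subspaces $A,B\subset S_d$ are \emph{transversal} if
$$\dim(A+B)=\min\{d+1,\ \dim A+\dim B\},$$
or equivalently if $A\to S_d/B$ has maximal rank. The next lemma is classical. Its first part is the fact behind interpolation on curvilinear schemes \cite{CM}.

\begin{lem}\label{wr}
Let $A,B\subset S_d$ be subspaces.
\begin{itemize}
\item[(i)] For generic $\ell\in S_1$, the map $A\to S_d/(\ell^j)$ has maximal rank for all $0\leq j\leq d+1$.
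\item[(ii)] For generic $\gamma\in\GL_2$, the spaces $\gamma A$ and $B$ are transversal.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $\alpha=\dim A>0$. In characteristic zero the Wronskian of a dehomogenized basis of $A$ is a nonzero polynomial. At a point where it does not vanish, the orders of vanishing of the nonzero elements of $A$ are exactly $0,\ldots,\alpha-1$. This proves (i).

For (ii), choose independent linear forms $\ell_0,\ell_1$ such that $\ell_1$ satisfies (i) for $A$ and $\ell_0$ satisfies (i) for $B$. Then $A$ has a basis congruent modulo $\ell_1^\alpha$ to the monomials $\ell_0^{d-i}\ell_1^i$, $0\leq i<\alpha$. So the image of $A$ under $(\ell_0,\ell_1)\mapsto(\ell_0,\ep\ell_1)$ tends to $\ell_0^{d+1-\alpha}S_{\alpha-1}$ as $\ep\to0$. This limit is transversal to $B$, and transversality is an open condition.
\end{proof}

\subsection{Previously known results}\label{res}
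We use two theorems on postulation.

\begin{thm}[{\cite[Theorem 0.1]{HH}}]\label{HHth}
A generic union of lines in $\PP^n$, $n\geq3$, has good postulation in every degree.
\end{thm}

\begin{thm}[{\cite{CCG} for $n\geq4$; \cite[Theorem 1]{B1} for $n=3$}]\label{fatpt}
Let $n\geq3$, $m\geq2$ and $s\geq1$. A generic union of $s$ lines and one $m$-multiple point in $\PP^n$ has good postulation in degree $d$, unless $n=3$, $d=m$ and $2\leq s\leq m$.
\end{thm}

In Section \ref{sell} we also need the following standard facts. Parts (i) and (ii) follow from Atiyah's classification \cite{At}, part (iii) from Serre duality and Riemann--Roch, and part (iv) from the semistability of tensor products in characteristic zero \cite[Theorem 3.1.4]{HL}.

\begin{prop}\label{ell}
Let $\Gamma$ be an elliptic curve.
\begin{itemize}
\item[(i)] There are semistable bundles on $\Gamma$ of every positive rank and every degree.
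\item[(ii)] A semistable bundle of degree zero is an iterated extension of line bundles of degree zero.
\item[(iii)] Let $\FF$ be semistable. If $\deg\FF<0$, then $h^0(\FF)=0$. If $\deg\FF>0$, then $h^1(\FF)=0$ and $h^0(\FF)=\deg\FF$.
\item[(iv)] The symmetric powers of a semistable bundle are semistable.
\end{itemize}
\end{prop}

\subsection{Two deformations}\label{dege}
Assume that we are in case (H) or (Q). Our first deformation moves the line $M$ off $D$. In the limit, the moving line detects both the trace and the residual of a linear system.

\begin{lem}\label{share}
Let $d\geq e$, let $K\subset R_d$ be a subspace, and put $K'=\{G\in R_{d-e}: fG\in K\}$. For every $\sigma\in S_e$, the restriction of $K$ to a generic line has dimension at least
$$\dim\big(K|_M+\sigma\cdot K'|_M\big).$$
\end{lem}

\begin{proof}
Choose $F_i\in K$ and $G_j\in K'$ such that the forms $F_i|_M$ and $\sigma\, G_j|_M$ are a basis of the sum. Choose $L\in\LL$ with $f|_L=\sigma$. For $\ep\neq0$ the space $K|_{\ep L}$ contains the forms
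$$F_i|_{\ep L}\qquad\text{and}\qquad \ep^{-1}(fG_j)|_{\ep L}=\sigma\, G_j|_{\ep L}.$$
These depend polynomially on $\ep$ and are independent at $\ep=0$. So they are independent for generic $\ep$.
\end{proof}

The second deformation fixes $M$ pointwise and moves another line off $D$ in a prescribed way. Square matrices of size $n-1$ over $\Bbbk$ act on $\LL=(S_1)^{n-1}$ and on $z=(z_1,\ldots,z_{n-1})$.

\begin{lem}\label{move}
Let $C\in\LL_D$ be generic. For every $\theta\in S_e$ there is a matrix $N$ such that $f|_{NC}=\theta$, and such that the projectivity $(x,z)\mapsto(x,(1+\ep N)z)$ preserves $I$ whenever $1+\ep N$ is invertible.
\end{lem}

\begin{proof}
In case (H), since $n\geq4$, the first two components $c_1,c_2$ of $C$ are a basis of $S_1$. Write $\theta=\beta_1c_1+\beta_2c_2$. Let $N$ have last row $(\beta_1,\beta_2,0,\ldots,0)$ and all other rows zero. The projectivity changes only the variable $z_{n-1}$, which is not among the generators of $I$.

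In case (Q) we have $C=(ux_0,ux_1)$ with $u\neq0$, so $NC$ runs through all of $\LL$ as $N$ varies. The ideal $I=(x_0,x_1)$ is preserved for every $N$.
\end{proof}

\section{Outline of the proof of Theorem \ref{th1}}\label{out}

\subsection{The Exceptional Cases}\label{exe}
All the exceptions lie in degree $m$. This degree was settled in \cite[Proposition 7.2]{Al} by projecting from $\Pi$, and we recall the argument.

\begin{prop}\label{dm}
Theorem \ref{th1} holds for $d=m$. In particular, $W(n,r,m,m)$ is good if $r,m\geq1$ and $n\neq r+3$.
\end{prop}

\begin{proof}
The space $W(n,r,m,m)$ consists of all forms of degree $m$ in the $n-r$ generators of $I$. Thus the middle map of \eqref{seq} is the restriction of forms on $\PP^{n-r-1}$ to the projections of the lines. If $n=r+2$, then $W(n,r,m,m)=S_m$ restricts isomorphically to each line. If $n\geq r+4$, the projections are generic lines and Theorem \ref{HHth} applies.

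If $n=r+3$, the kernel consists of the ternary forms of degree $m$ divisible by $s$ given pairwise independent linear forms. It is zero for $s>m$. For $s\leq m$ it has dimension $\binom{m-s+2}{2}>0$, and the cokernel has dimension
$$s(m+1)-\binom{m+2}{2}+\binom{m-s+2}{2}=\binom{s}{2},$$
which is positive exactly when $s\geq2$.
\end{proof}

\subsection{Rephrasing Theorem \ref{th1}}\label{reph}
No nonzero form of degree less than $m$ vanishes on $m\Pi$. In view of \eqref{dim}, \eqref{seq} and Proposition \ref{dm}, it is therefore enough to prove the following theorem. The values $r=0$ and $m=0$ are allowed for the sake of the induction.

\begin{thm}\label{th2}
Let $n\geq3$, $0\leq r\leq n-2$ and $d\geq m\geq0$. If $n=r+3$, assume that $d>m$. Then $W(n,r,m,d)$ is good.
\end{thm}

\begin{rem}\label{base}
Theorem \ref{th2} holds if $m=0$, if $r=0$, or if $d=m$. Indeed, for $m=0$ it is Theorem \ref{HHth}. For $r=0$ it follows from Theorem \ref{HHth} and Lemma \ref{points} when $m=1$, and from Theorem \ref{fatpt} when $m\geq2$. The remaining cases with $d=m$ are in Proposition \ref{dm}.
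\end{rem}

\subsection{Strategy of the Proof}\label{st}
The hypersurface $D$ splits $W=W(n,r,m,d)$ into a residual $W'$ and a trace $W''$. We impose as many generic lines as give independent conditions on $W'$, and call this collection $Y$. On $W''$ we impose the points of $Y\cap D$, and then as many lines of $D$ as give independent conditions. What is left of $W''$ and of $W'$ restricts injectively to $M$, giving spaces $A\subset S_d$ and $B\subset S_{d-e}$. By Lemma \ref{share}, it suffices to show that $A$ and $\sigma B$ are transversal for some $\sigma\neq 0$.

Both $A$ and $B$ depend on $Y$. To vary $A$ without varying $B$, we let some lines of $Y$ approach a line $C\subset D$ at distance of order $\ep$, and we apply to $Y$ a projectivity $1+\ep N$ from Lemma \ref{move}. This does not change $B$. In the limit it does not move the points cut on $D$ by the other lines of $Y$. The points cut on $D$ by the approaching lines, however, have limits on $C$ which depend on $N$. They can be brought together at a generic point of $C$, and then Lemma \ref{wr} applies. We need no information on the postulation of the limit of $Y$, because $B$ has a limit in a Grassmannian in any case.

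In $\PP^3$ we use the quadric, which reduces $(m,d)$ to $(m-1,d-2)$. For $n\geq4$ we use the hyperplane, which lowers $d$ in the residual and lowers $n$ and $r$ in the trace. This breaks down only for $n=r+3$ and $d=m+1$, where the residual is exceptional. In that case we place all the lines on an elliptic scroll.

\section{The inductive step}\label{step}

In this section we are in case (H) or (Q), and $W=W(n,r,m,d)$ with $d>m\geq1$. Let $W'=\{G\in R_{d-e}: fG\in W\}$, and let $W''$ be the image of $W$ in $(R/(f))_d$. Thus we have an exact sequence
$$0\longrightarrow W'\stackrel{f}{\longrightarrow}W\longrightarrow W''\longrightarrow0.$$
The form $f$ is homogeneous of degree $e-1$ in the generators of $I$, so $I^m:f=I^{m-e+1}$. In case (H) we obtain
\begin{equation}\label{H}
W'=W(n,r,m,d-1),\qquad W''=W(n-1,r-1,m,d).
\end{equation}
In case (Q) we parametrize $D\setminus\Pi$ by $(z_1,z_2)=(ux_0,ux_1)$. The monomials of degree $d$ which have degree $j$ in $z$ then span $u^jS_d$. Hence
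\begin{equation}\label{Q}
W'=W(3,1,m-1,d-2),\qquad W''=\bigoplus_{j=0}^{d-m}u^jS_d.
\end{equation}

\begin{prop}\label{horace}
If $W'$ is good and $W''$ is good on $D$, then $W$ is good.
\end{prop}

We assume the hypotheses of the proposition for the rest of the section. Define integers $s',q',s'',q''$ by
\begin{align*}
\dim W'&=s'(d-e+1)+q', & 0&\leq q'\leq d-e,\\
\dim W''-es'&=s''(d+1)+q'', & 0&\leq q''\leq d.
\end{align*}
We have $s''\geq0$ (Appendix, Lemma \ref{ap}), and
\begin{equation}\label{total}
\dim W=(s'+s'')(d+1)+q'+q''.
\end{equation}

\subsection{The residual and the trace}
Let $\UU\subset\LL^{s'}$ be the set of those $Y$ for which $W'(-Y)$ has dimension $q'$ and restricts injectively to $M$. It is open. It is also nonempty: since $W'$ is good, the two conditions hold for generic $Y$ with a generic line in place of $M$, and a translation carries that line to $M$. Setting
$$B(Y)=W'(-Y)|_M\subset S_{d-e}$$
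we get a morphism from $\UU$ to the Grassmannian of $q'$-dimensional subspaces of $S_{d-e}$.

A projectivity as in Lemma \ref{move} preserves $W'$ and does not change the restriction of a form to $M$. Hence it preserves $\UU$, and
\begin{equation}\label{inv}
B\big((1+\ep N)Y\big)=B(Y)\qquad\text{for all }Y\in\UU.
\end{equation}

We turn to the trace. If $L\in\LL\setminus\LL_D$, then $F\mapsto F|_L$ induces a map $W''\to S_d/(f|_L)$. Its kernel consists of the elements vanishing on $L\cap D$.

\begin{lem}\label{trace}
Let $0\leq a\leq s'$, and let
$$(L_{a+1},\ldots,L_{s'},C,Z)\in\LL^{s'-a}\times\LL_D\times(\LL_D)^{s''}$$
be generic. Then the map
$$W''\longrightarrow\bigoplus_{i=a+1}^{s'}S_d/(f|_{L_i})\ \oplus\ (S_d)^{s''}$$
given by restriction to the $L_i$ and to $Z$ is surjective. Its kernel $U$ has dimension $q''+ea$, and each of $M$, $C$ and the pair $(M,C)$ has maximal rank on $U$.
\end{lem}

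\begin{proof}
Any $e$ generic points of $D$ lie on a line of $\LL\setminus\LL_D$. So the lines $L_i$ cut $e(s'-a)$ generic points on $D$. Moreover
$$\dim W''-e(s'-a)=s''(d+1)+q''+ea.$$
Lemma \ref{points}, applied with $s''$, $s''+1$ and $s''+2$ lines, now gives all the assertions with a generic line $M'\in\LL_D$ in place of $M$. Translation by $-M'$ preserves $W$ and $f$, and carries $M'$ to $M$. Since the assertions are open conditions, the lemma follows.
\end{proof}

\subsection{Transversality}
Consider triples $(Y,Z,\sigma)$, where $Y=(L_1,\ldots,L_{s'})\in\UU$ has no line in $\LL_D$, where $Z\in(\LL_D)^{s''}$, and where $0\neq\sigma\in S_e$. They form an irreducible variety. Restriction to the $L_i$, to $Z$ and to $M$ defines
$$\Theta(Y,Z,\sigma):\ W''\longrightarrow\bigoplus_{i=1}^{s'}S_d/(f|_{L_i})\ \oplus\ (S_d)^{s''}\ \oplus\ S_d/\sigma B(Y),$$
which is a map of vector bundles on this variety.

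\begin{lem}\label{key}
If $q''\geq1$, then $\Theta(Y,Z,\sigma)$ has maximal rank for a generic triple.
\end{lem}

\begin{proof}
It suffices to find one such triple. Put
$$a=\min\left\{s',\ \left\lceil\frac{d+1-q''}{e}\right\rceil\right\},\qquad \delta=q''+ea.$$
Then $1\leq\delta\leq d+e$, and consequently $ea\leq d+e-1\leq d+1$.

\medskip
\textbf{Step 1: the limit of the residual.} Choose a generic element
$$(C,E_1,\ldots,E_a,L_{a+1},\ldots,L_{s'})\in\LL_D\times\LL^{s'},$$
to be kept fixed from now on, and set
$$Y_\ep=(C+\ep E_1,\ldots,C+\ep E_a,\ L_{a+1},\ldots,L_{s'}).$$
By genericity $Y_1\in\UU$, so $Y_\ep\in\UU$ for all but finitely many $\ep$. As the Grassmannian is projective, the limit
$$B_0=\lim_{\ep\to0}B(Y_\ep)\subset S_{d-e}$$
exists and has dimension $q'$. None of the later choices affects $B_0$.

\medskip
\textbf{Step 2: the choice of $Z$ and $\sigma$.} The conclusions of Lemma \ref{trace} hold for all $Z$ in a dense open subset $\Omega\subset(\LL_D)^{s''}$. For such $Z$, the space $U$ of that lemma has dimension $\delta$. We claim that $Z\in\Omega$ and $\sigma\neq0$ can be chosen so that:
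\begin{itemize}
\item[(a)] the map $U\to S_d/\sigma B_0$ given by restriction to $M$ has maximal rank;
\item[(b)] its kernel $U_0$ restricts injectively to $C$.
\end{itemize}

\emph{Case $\delta=d+1$.} The space $U$ restricts isomorphically to $M$ and to $C$, so any choice works.

\emph{Case $\delta=d+2$.} Take any $Z\in\Omega$. The restriction of $U$ to $M$ is surjective, so (a) holds for every $\sigma$. The restriction of $U$ to $C$ has a one-dimensional kernel $\Bbbk G$. Since $U$ restricts injectively to the pair $(M,C)$, we have $G|_M\neq0$. Choose $\sigma$ not dividing $G|_M$. Then $G\notin U_0$, which gives (b).

\emph{Case $\delta\leq d$.} Now $U$ restricts injectively to $M$ and to $C$, so (b) is automatic. The definition of $a$ forces $a=s'$. Hence $U=W''(-Z)$ and $\dim W''=s''(d+1)+\delta$. This number is not divisible by $d+1$, so by \eqref{Q} we are in case (H). The group $\GL_2$, acting on $x_0,x_1$ alone, therefore preserves $I$, $f$, $\LL_D$ and $M$. Fix $\sigma\neq0$ and $Z\in\Omega$. Replacing $Z$ by $\gamma Z$, with $\gamma\in\GL_2$, replaces $U|_M$ by $\gamma(U|_M)$. For generic $\gamma$ we still have $\gamma Z\in\Omega$, and $\gamma(U|_M)$ is transversal to $\sigma B_0$ by Lemma \ref{wr}(ii). This gives (a), and the claim is proved.

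\medskip
\textbf{Step 3: points on $C$.} The forms $\lambda_i=f|_{E_i}\in S_e$, $1\leq i\leq a$, are distinct. For $\theta\in S_e$ put
$$g_\theta=\prod_{i=1}^a(\lambda_i+\theta)\in S_{ea}.$$
For generic $\theta$ this form is squarefree. Indeed, each factor is squarefree, and a common zero of two factors would be one of the finitely many zeros of some $\lambda_i-\lambda_j$, which generic factors avoid.

By (b) and Lemma \ref{wr}(i), there is a nonzero $\ell\in S_1$ such that the map $U_0\to S_d/(\ell^{ea})$ given by restriction to $C$ has maximal rank. For $\theta=\tau^{-1}\ell^e$, the form $g_\theta$ is proportional to $\prod_i(\tau\lambda_i+\ell^e)$, which tends to $\ell^{ea}$ as $\tau\to0$. So $U_0\to S_d/(g_\theta)$ has maximal rank for some $\theta$, and hence for generic $\theta$. Fix such a $\theta$ with $g_\theta$ squarefree. Since $ea\leq d+1$, we have
$$S_d/(g_\theta)\cong\bigoplus_{i=1}^aS_d/(\lambda_i+\theta).$$

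Now consider the map
$$\Theta_0:\ W''\to\bigoplus_{i\leq a}S_d/(\lambda_i+\theta)\oplus\bigoplus_{i>a}S_d/(f|_{L_i})\oplus(S_d)^{s''}\oplus S_d/\sigma B_0,$$
whose four parts are given by restriction to $C$, to the $L_i$, to $Z$ and to $M$. The second and third parts together are surjective with kernel $U$. The fourth has maximal rank on $U$, with kernel $U_0$. The first has maximal rank on $U_0$. By Remark \ref{elem}(iii), $\Theta_0$ has maximal rank.

\medskip
\textbf{Step 4: $\Theta_0$ is a limit of maps $\Theta$.} Let $N$ be the matrix provided by Lemma \ref{move} for $C$ and $\theta$, and put
$$\widetilde{Y}_\ep=(1+\ep N)Y_\ep=(\widetilde{L}_1,\ldots,\widetilde{L}_{s'}).$$
For all but finitely many $\ep$ we have $\widetilde{Y}_\ep\in\UU$. By \eqref{inv}, the space $B(\widetilde{Y}_\ep)=B(Y_\ep)$ tends to $B_0$. For $i>a$, the line $\widetilde{L}_i$ tends to $L_i\notin\LL_D$. For $i\leq a$, the line
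$$\widetilde{L}_i=C+\ep(E_i+NC)+\ep^2NE_i$$
tends to $C$, and the linearity of $L\mapsto f|_L$ gives
$$\ep^{-1}f|_{\widetilde{L}_i}=\lambda_i+\theta+\ep\, f|_{NE_i}.$$
Thus the subspace $(f|_{\widetilde{L}_i})S_{d-e}$ tends to $(\lambda_i+\theta)S_{d-e}$, while $F|_{\widetilde{L}_i}$ tends to $F|_C$ for every $F\in W$.

It follows that $\Theta(\widetilde{Y}_\ep,Z,\sigma)$ is defined for generic $\ep$ and extends, as a map of vector bundles, across $\ep=0$, where its value is $\Theta_0$. So it has maximal rank for generic $\ep$.
\end{proof}

\subsection{Proof of Proposition \ref{horace}}
Take a generic triple $(Y,Z,\sigma)$, and put
$$K=W(-Y-Z),\qquad K'=W'(-Y),\qquad B=B(Y).$$
Let $K''\subset W''$ be the subspace of elements vanishing on $Y\cap D$ and on $Z$. By Lemma \ref{trace} with $a=0$, it has dimension $q''$ and restricts injectively to $M$. Put $A=K''|_M$. Then
\begin{equation}\label{transv}
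\dim(A+\sigma B)=\min\{d+1,\ q'+q''\}.
\end{equation}
This is clear if $q''=0$. Otherwise it follows from Lemma \ref{key}: injectivity of $\Theta$ gives $A\cap\sigma B=0$, and surjectivity gives $A+\sigma B=S_d$.

No line of $Y$ lies in $D$ and every line of $Z$ does, so the multiples of $f$ in $K$ form the space $fK'$. The image of $K$ in $W''$ is contained in $K''$. Hence $\dim K\leq q'+q''$, and \eqref{total} gives the opposite inequality. We conclude that the restriction of $W$ to the $s'+s''$ lines of $Y$ and $Z$ is surjective, and that $K$ maps onto $K''$. In particular $K|_M=A$.

By Lemma \ref{share} and \eqref{transv}, a generic line $L$ has maximal rank on $K$. Thus $s'+s''+1$ generic lines have maximal rank on $W$.

Finally, suppose that $F\in K$ vanishes on $M$ and on a generic line $L$. Since $K''$ restricts injectively to $M$, we have $F=fG$ with $G\in K'$. As $f|_L\neq0$, it follows that $G|_L=0$. But $K'$ restricts injectively to $M$, hence also to a generic line, so $G=0$. Thus the restriction of $W$ to $s'+s''+2$ generic lines is injective. By Remark \ref{elem}(ii), $W$ is good. \qed

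\section{Proof in $\PP^3$}\label{s3}

\begin{prop}\label{p3}
Theorem \ref{th2} holds for $n=3$.
\end{prop}

\begin{proof}
We use induction on $m$. By Remark \ref{base} we may assume that $r=1$ and $d>m\geq1$, so we are in case (Q). The residual $W'=W(3,1,m-1,d-2)$ is good by induction, since $d-2\geq m-1$.

By \eqref{Q}, the trace $W''$ is the space of polynomials in $u$ of degree at most $d-m$ with coefficients in $S_d$. Restriction to $s$ distinct lines of $\LL_D$ is evaluation at $s$ distinct values of $u$. By Lagrange interpolation this is surjective for $s\leq d-m+1$ and injective for $s\geq d-m+1$. Hence $W''$ is good on $D$, and Proposition \ref{horace} applies.
\end{proof}

\section{Proof in $\PP^{r+3}$ for $d=m+1$}\label{sell}

Here the residual with respect to a hyperplane is in general not good. We identify the linear system with the space of sections of a semistable bundle on an elliptic curve.

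\begin{prop}\label{scroll}
For $r\geq1$ and $d\geq2$, the space $W=W(r+3,r,d-1,d)$ is good.
\end{prop}

\begin{proof}
Rename the variables $z_1,\ldots,z_{r+2}$ as $x_2,y_0,\ldots,y_r$, so that $I=(x_0,x_1,x_2)$. The elements of $W$ are the forms
$$F=G(x)+\sum_{j=0}^ry_jG_j(x),$$
where $G$ and the $G_j$ are ternary forms of degrees $d$ and $d-1$. Hence
\begin{equation}\label{dimW}
\dim W=\binom{d+2}{2}+(r+1)\binom{d+1}{2}=(d+1)\left(\frac{(r+2)d}{2}+1\right).
\end{equation}

Let $\Gamma$ be an elliptic curve, let $o\in\Gamma$, and let $\eta$ be a nonzero section of $\OO_\Gamma(o)$. Let $\EE$ be a semistable bundle on $\Gamma$ of rank $2$ and degree $r+2\geq3$. By Proposition \ref{ell}(iii) we have $h^1(\EE(-p))=0$ for all $p\in\Gamma$, so $\EE$ is globally generated. Being of rank $2$ on a curve, it is generated by three generic sections $\xi_0,\xi_1,\xi_2$, and $\xi_0,\xi_1$ are a basis of its generic fiber. The three sections are linearly independent because $\EE$ is not trivial. Since $h^0(\EE(o))=r+4$, there is a basis
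\begin{equation}\label{basis}
\eta\xi_0,\ \eta\xi_1,\ \eta\xi_2,\ \zeta_0,\ldots,\zeta_r
\end{equation}
of $H^0(\EE(o))$. Put $\FF_j=(\Sym^j\EE)(o)$. For $j\geq0$ this bundle is semistable of positive degree, so $h^1(\FF_j)=0$. Its rank is $j+1$ and its slope is $(r+2)j/2+1$. Thus \eqref{dimW} says that $\dim W=\deg\FF_d=h^0(\FF_d)$.

We claim that the map
$$\Psi:W\longrightarrow H^0(\FF_d),\qquad F\mapsto \eta\,G(\xi)+\sum_{j=0}^r\zeta_j\,G_j(\xi),$$
is an isomorphism. Let $\Sigma=\PP(\EE)$ be the ruled surface of rank one quotients of $\EE$, and let $\Nn$ be the pullback of $\OO_\Gamma(o)$ to $\Sigma$. Then $H^i(\Sigma,\Nn(j))=H^i(\Gamma,\FF_j)$ for $j\geq0$, and $\Nn(-1)$ has no cohomology. As sections of $\OO_\Sigma(1)$, the $\xi_i$ have no common zero. So the Koszul complex
$$0\to\Nn(j-2)\to\Nn(j-1)^{\oplus3}\to\Nn(j)^{\oplus3}\to\Nn(j+1)\to0$$
is exact. For $j\geq1$ we have $H^1(\Nn(j-1))=H^2(\Nn(j-2))=0$, and therefore
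$$H^0(\FF_{j+1})=\xi_0H^0(\FF_j)+\xi_1H^0(\FF_j)+\xi_2H^0(\FF_j).$$
By induction, $H^0(\FF_d)$ is spanned by the products of the sections \eqref{basis} with forms of degree $d-1$ in the $\xi_i$. So $\Psi$ is surjective, and the claim follows from the equality of dimensions.

The sections \eqref{basis} define a morphism $\Sigma\to\PP^{r+3}$. For generic $p\in\Gamma$, it maps the fiber over $p$ isomorphically onto a line $L_p\in\LL$. Since $F(\eta\xi,\zeta)=\eta^{d-1}\Psi(F)$ and $\eta(p)\neq0$, a form $F\in W$ vanishes on $L_p$ exactly when $\Psi(F)$ vanishes at $p$. For generic $p_1,\ldots,p_s\in\Gamma$, with $s\geq1$, and $Y=(L_{p_1},\ldots,L_{p_s})$, we obtain
$$W(-Y)\cong H^0\big(\FF_d(-p_1-\cdots-p_s)\big).$$

The bundle on the right is semistable of degree $\chi=\dim W-s(d+1)$. If $\chi\neq0$, its space of sections has dimension $\max\{\chi,0\}$ by Proposition \ref{ell}(iii). If $\chi=0$, note that $\OO_\Gamma(p_1+\cdots+p_s)$ is a generic line bundle of degree $s$. By Proposition \ref{ell}(ii), our bundle is then an iterated extension of nontrivial line bundles of degree zero, so it has no sections. In all cases $Y$ has maximal rank on $W$.
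\end{proof}

\section{Proof in $\PP^n$ for $n\geq4$}\label{sn}

\subsection{End of the induction}
We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{th2}]
We use induction on $n+d$. By Proposition \ref{p3} and Remark \ref{base}, we may assume that $n\geq4$, $r\geq1$ and $d>m\geq1$. By Proposition \ref{scroll}, we may also assume that $d\geq m+2$ if $n=r+3$.

We are in case (H), and $W'$, $W''$ are given by \eqref{H}. The residual $W'=W(n,r,m,d-1)$ satisfies the hypotheses of the theorem, because $d-1\geq m$, with strict inequality if $n=r+3$. The trace $W''=W(n-1,r-1,m,d)$ satisfies them because $d>m$. By induction, $W'$ is good and $W''$ is good on $D\cong\PP^{n-1}$. Proposition \ref{horace} shows that $W(n,r,m,d)$ is good.
\end{proof}

As explained in \S\ref{reph}, this proves Theorem \ref{th1}.

\subsection{Final remark}\label{final}
The transversality \eqref{transv} can fail when the projectivities of Lemma \ref{move} are not available. In case (Q), replace $W$ by the space of quartics singular along both $\Pi$ and the line $C=(x_0,x_1)$ of $D$. The residual consists of the quadrics through $\Pi$ and $C$, and it is good. The trace is $(u-1)^2S_4$, and it is good on $D$. Here $s'=q'=1$, $s''=0$ and $q''=3$.

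If $Y$ is the line $L=(l_1,l_2)$, the quadric through $\Pi$, $C$ and $L$ is
$$(z_1-x_0)(z_2-l_2)-(z_2-x_1)(z_1-l_1),$$
and its restriction to $M$ is $f|_L$. So $B=\Bbbk\cdot f|_L$ and $A=(f|_L)S_2$, and $\sigma B\subset A$ for every $\sigma$. This agrees with Ballico's observation that two generic double lines and two generic lines in $\PP^3$ do not have good postulation in degree $4$ \cite[Theorem 1.1]{B2}. An extension of Theorem \ref{th1} to several multiple components would therefore need a further idea.

\section{Appendix: Calculations}\label{app}

\begin{lem}\label{ap}
With the notation of Section \ref{step}, we have $es'\leq\dim W''$.
\end{lem}

\begin{proof}
Put $k=d-m$, so that $1\leq k<d$. In case (H), sorting monomials by the exponent of $z_{n-1}$ gives
$$W'=\bigoplus_{j=1}^{k}z_{n-1}^{\,j-1}\,W(n-1,r-1,m,d-j).$$
Multiplication by $x_0^j$ embeds $W(n-1,r-1,m,d-j)$ into $W''$. Hence
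$$ds'\leq\dim W'\leq k\dim W''\leq d\dim W''.$$

In case (Q), formulas \eqref{dim} and \eqref{Q} give
$$(d-1)s'\leq\dim W'=\sum_{j=0}^{k-1}(j+1)(d-1-j)\leq(d-1)\binom{k+1}{2}.$$
Therefore $2s'\leq k(k+1)\leq(d+1)(k+1)=\dim W''$.
\end{proof}

\begin{thebibliography}{BDSSS19}

\bibitem[Ala16]{Al}
T. Aladpoosh, {\em Postulation of generic lines and one double line in $\PP^n$ in view of generic lines and one multiple linear space}, arXiv:1606.02974 (2016).

\bibitem[AB14]{AB}
T. Aladpoosh, E. Ballico, {\em Postulation of disjoint unions of lines and a multiple point}, Rend. Sem. Mat. Univ. Politec. Torino 72 (3--4) (2014), 127--145.

\bibitem[AC21]{AC}
T. Aladpoosh, M. V. Catalisano, {\em On the Hartshorne--Hirschowitz theorem}, J. Pure Appl. Algebra 225 (12) (2021), 106761.

\bibitem[AH00]{AH}
J. Alexander, A. Hirschowitz, {\em An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000), 303--325.

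\bibitem[Ati57]{At}
M. F. Atiyah, {\em Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem[Bal10]{Balm}
E. Ballico, {\em On the Hilbert functions of disjoint unions of a linear space and many lines in $\PP^n$}, Int. Math. Forum 5 (16) (2010), 787--798.

\bibitem[Bal16]{B1}
E. Ballico, {\em Postulation of disjoint unions of lines and a multiple point, II}, Mediterr. J. Math. 13 (4) (2016), 1449--1463; arXiv:1405.0121.

\bibitem[Bal21]{B2}
E. Ballico, {\em The Hilbert function of general unions of lines and double lines in the projective space}, arXiv:2109.05452 (2021).

\bibitem[BDSSS19]{BDSSS}
T. Bauer, S. Di Rocco, D. Schmitz, T. Szemberg, J. Szpond, {\em On the postulation of lines and a fat line}, J. Symbolic Comput. 91 (2019), 3--16; arXiv:1706.02350.

\bibitem[CCG16]{CCG}
E. Carlini, M. V. Catalisano, A. V. Geramita, {\em On the Hilbert function of lines union one non-reduced point}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) XV (2016), 69--84.

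\bibitem[CM98]{CM}
C. Ciliberto, R. Miranda, {\em Interpolation on curvilinear schemes}, J. Algebra 203 (1998), 677--678.

\bibitem[HH82]{HH}
R. Hartshorne, A. Hirschowitz, {\em Droites en position g\'en\'erale dans l'espace projectif}, in: Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. 961, Springer, Berlin (1982), 169--188.

\bibitem[Hir81]{Hir}
A. Hirschowitz, {\em Sur la postulation g\'en\'erique des courbes rationnelles}, Acta Math. 146 (1981), 209--230.

\bibitem[HL10]{HL}
D. Huybrechts, M. Lehn, {\em The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, Cambridge, 2010.

\end{thebibliography}
\end{document}
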